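\documentclass[10pt]{article}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\pa{\partial}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\si{\sigma}
\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\ul{{\mathrm{ul}}}
\newcommand\half{{\frac12}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
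\DeclareMathOperator\PV{PV}

\title{A short proof of local wellposedness and blowup\\
for water waves with a non-rigid corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordoba, Enciso and Grubic proved that the water wave equations are locally
wellposed in weighted Sobolev spaces that admit a corner of variable angle, and that
some of these solutions blow up. We give a short proof of both results, for the same
range of regularities, weights and angles. After sending the corner to infinity and
changing unknowns, we obtain a quasilinear system without constraints, which is solved
by a contraction argument.
\end{abstract}

\section{Introduction}

Let $\Om(t)$ be a bounded planar region filled with an ideal fluid in irrotational
motion and surrounded by vacuum. Its boundary $\Ga(t)$ moves with the fluid, and the
velocity $v$ and pressure $P$ satisfy
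\be\label{euler}
\pa_tv+(v\cdot\nabla)v=-\nabla P-ge_2,\quad \nabla\cdot v=\nabla^\perp\cdot v=0
\quad\text{in }\Om(t),\qquad P=0\quad\text{on }\Ga(t).
\ee

For regular interfaces, the Cauchy theory of water waves in Sobolev spaces starts with
the small data results of Nalimov, Yosihara and Craig~\cite{Na,Yo,Cr} and with Wu's
theorem for large data~\cite{Wu97}. It rests on a positive lower bound for the
Rayleigh--Taylor coefficient $-\pa_nP$, which is lost at an acute corner. Kinsey and
Wu~\cite{KW} and Wu~\cite{Wu19} developed a theory that admits such corners, and
Agrawal~\cite{Ag} showed that in this theory their angles are frozen. Corners that open
and close were constructed by C\'ordoba, Enciso and Grubic, first under symmetry
assumptions~\cite{CEG21} and then in general~\cite{CEG}. Our purpose is to give a simpler
proof of the two theorems of~\cite{CEG}. The first one, stated precisely as
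Theorem~\ref{T.lwp}, is the following.

\begin{theorem}\label{T.1}
Equations~\eqref{euler} are locally wellposed in a scale of weighted Sobolev spaces
containing interfaces with an acute corner. No symmetry is assumed. The corner persists,
its angle varies for generic data, and $-\pa_nP$ is comparable to the distance to the
corner.
\end{theorem}

Let $\nu_\pm$ be the one-sided tangent angles at the corner, $2\nu$ the opening angle
and $b_1$ the complex velocity gradient there. As discovered in~\cite{CEG}, these numbers
obey the closed system
\be\label{ode}
\dot b_1=\frac{|b_1|^2e^{-i(\nu_++\nu_-)}}{\cos2\nu},\qquad
\dot\nu_\pm=\Re\big(ib_1e^{2i\nu_\pm}\big).
\ee
It describes a wedge with a linear velocity field, a limiting case of the hyperbolic flows
studied by Longuet-Higgins~\cite{LH}. Its blowup leads to the second result, stated
precisely as Theorem~\ref{T.blowup}.

\begin{theorem}\label{T.2}
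For a nonempty open set of data, the solution has a finite lifespan, at the end of which
its norm plus its arc-chord constant tends to infinity.
\end{theorem}

The proof in~\cite{CEG} combines nonlinear energy estimates with weighted fractional
derivatives, two successive regularizations by variable-step convolutions, and elliptic
theory with Sobolev coefficients. Three observations let us dispense with all of this.
First, if the whole argument is run in a logarithmic Lagrangian variable, the corner moves
to infinity and the Rayleigh--Taylor coefficient, suitably scaled, is bounded above and
below. Second, all the Sobolev regularity needed for harmonic functions follows from one
smoothing estimate for the Cauchy integral. Third, the stretching rate of the interface,
minus a large multiple of the velocity potential, is a free unknown that determines the
velocity. We are thus led to a system whose principal part is
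\[
\theta_t=H\phi,\qquad \phi_t=-c\,\theta_x,\qquad c\approx1,
\]
with $H$ a truncated Hilbert transform, and whose other terms are Lipschitz without loss
of derivatives. The only energy estimate required is the linear one for this system.

Several ingredients are borrowed. The Lagrangian formulation, the function spaces, the use
of the tangent angle and the stretching rate, and the deduction of Theorem~\ref{T.2}
from~\eqref{ode} are those of~\cite{CEG}, where the blowup of~\eqref{ode} is credited to
E.~Wahl\'en. Similar unknowns appear for smooth interfaces in~\cite{BHL,AM}. Logarithmic
variables at a corner go back to Kondrat'ev~\cite{Ko}, and are used in~\cite{CEG} for the
elliptic estimates. Inversion by means of a large parameter is classical~\cite{AV}, and the
iteration follows Kato~\cite{Ka}. No result of~\cite{CEG} is used in the proofs. Like
Theorems~4.1 and~5.1 of that paper, our statements concern a bounded domain with one
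corner. We do not treat the variants (periodic domains, several corners) also discussed there.

Section~\ref{S.prelim} introduces the spaces and the Cauchy integral. In
Section~\ref{S.reduced} we derive the reduced system and its energy estimate.
Theorems~\ref{T.1} and~\ref{T.2} are proved in Sections~\ref{S.lwp} and~\ref{S.blowup}.
The Dirichlet problem is solved in Section~\ref{S.dirichlet}, which depends only on
Section~\ref{S.prelim}. Two appendices contain elementary estimates and the analysis
of~\eqref{ode}.

\section{Preliminaries}\label{S.prelim}

\subsection{Definitions and notation}

We identify $\R^2$ with $\mathbb C$ and denote conjugation by a star. The interface is
parametrized clockwise by $z(\al,t)$, $|\al|\le\pi$, with the corner at $z_*=z(\pm\pi)$.
We write $z_\al=|z_\al|e^{i\theta}$, so the outer normal is $ie^{i\theta}$. With
$\nu_\pm:=\theta(\mp\pi)$, the interior angle $2\nu$ satisfies
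$e^{2i\nu}=-e^{i(\nu_+-\nu_-)}$. The arc-chord constant is
\[
\cF(z):=\sup_{\al,\al'}\frac{|e^{i\al}-e^{i\al'}|}{|z(\al)-z(\al')|}.
\]
In Lagrangian parametrization, \eqref{euler} takes the form
\be\label{ww}
z_t=V,\qquad V_t+ig=i\si e^{i\theta},\qquad \si:=-\pa_nP.
\ee
Here $V^*$ is the trace of a function $v^*$ holomorphic in $\Om$, and $P$ solves
$-\Delta P=|\nabla v|^2$, $P|_\Ga=0$.

Let $b_0$ be the value of $V^*$ at the corner. Replacing $(z,V)$ by $(z-z_*,V-b_0^*)$ does
not affect $\si$. In our spaces $\si$ vanishes at the corner (Lemma~\ref{L.RT}), so every
solution satisfies
\be\label{fall}
\dot z_*=b_0^*,\qquad \dot b_0=ig.
\ee
Hence this replacement turns solutions into solutions with $z_*=b_0=g=0$, and it can be undone
by solving~\eqref{fall}. In all the proofs we therefore take $z_*=b_0=g=0$.

\subsection{Weighted Sobolev spaces}

Fix $k\ge2$ and $\beta\in(-\half,\half]$, and set
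\[
s:=k+\tfrac12,\qquad \la:=\tfrac12-\beta\in[0,1).
\]
All functions on the interface will be written in the variable $x\in\R$ given by
\[
\al=\pi\tanh\frac x2,\qquad m(x):=\frac{d\al}{dx}=\frac{\pi^2-\al^2}{2\pi}\approx e^{-|x|}.
\]
Let $K^r_\ga:=m^\ga H^r(\R)$. Let $I_j:=[j-1,j+1]$, and let $\eta_j=\eta_0(\cdot-j)$, $j\in\Z$,
be a smooth partition of unity with $\eta_j\in C_c^\infty(j-1,j+1)$. Then, for $r\ge0$,
\be\label{loc}
\|f\|_{K^r_\ga}^2\approx\sum_jm(j)^{-2\ga}\|f\|_{H^r(I_j)}^2 .
\ee
We also put $\|f\|_{H^r_\ul}:=\sup_j\|f\|_{H^r(I_j)}$. Fix a smooth function $\chi$ equal
to $0$ for $x\le-1$ and to $1$ for $x\ge1$. For $r\ge1$, the Hilbert space $E^r$ consists
of the functions
\[
f=f(-\infty)(1-\chi)+f(\infty)\chi+\mathring f,\qquad
\|f\|_r^2:=|f(-\infty)|^2+|f(\infty)|^2+\|\mathring f\|_{K^r_\la}^2<\infty,
\]
and $E^r_j:=m^jE^r$. The following facts, for $r\ge1$, are checked in Appendix~\ref{A.A}.
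\begin{itemize}
\item[(E1)] $E^r\subset H^r_\ul$ are algebras, and $H^r_\ul$ multiplies $K^r_\ga$.
Composition with a smooth function is bounded and Lipschitz on bounded subsets of either
algebra. In particular, so is $f\mapsto1/f$ where $|f|\gtrsim1$.
\item[(E2)] $\|f\|_{r+1}\approx\|f\|_r+\|f_x\|_r$, and translation by $\tau$ has norm
$O(e^{|\tau|})$ on $E^r$.
\item[(E3)] If $f(\pm\infty)=0$, then $\|f\|_{E^{r+1}_j}\approx\|f_x\|_{E^r_j}$ for $j=1,2$,
and $\|f\|_{K^1_\ga}\approx\|f_x\|_{K^0_\ga}$ for $\ga>0$.
\end{itemize}

The phase space $\cO^k_\beta$ consists of the pairs $(z,V)$ such that
\be\label{phase}
\theta\in E^{s+\half},\qquad \log|z_\al|\in E^s,\qquad
V^*=b_0+b_1(z-z_*)+U^*,\quad U\in K^{s+1}_{1+\la},
\ee
where $U^*$ is the trace of a holomorphic function (see below), and
\be\label{open}
\cF(z)<\infty,\qquad 0<2\nu<\frac\pi{2+\la},\qquad b_1\ne0.
\ee
It is given the norm $\|\cdot\|_{\cB^k_\beta}$ obtained by adding $|z_*|+|b_0|+|b_1|$ to the
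three norms in~\eqref{phase}. By (E1) and (E3), $z$ and $V$ belong to $E^{s+1}_1$ when
$z_*=b_0=0$.

\begin{remark}
This is the phase space of~\cite{CEG}. The space $\mathcal L^r_{2,\ga}(m)$ used there equals
$K^r_{r-\ga-1/2}$. This is immediate for integer $r$; for half-integer $r$ it is the
description given in~\cite[Section~6.3]{CEG}, which we take as the definition. The spaces for
$\theta$ and $\log|z_\al|$ are obtained by adding the two one-sided limits, also when
$\beta=\half$. The norm in~\cite{CEG} involves $\Re U$ instead of $U$, which is equivalent by
Proposition~\ref{P.dir}. Finally, $b_1\ne0$ is equivalent to the Rayleigh--Taylor
condition $\inf\si/|z-z_*|>0$, by Lemma~\ref{L.RT}.
\end{remark}

For $r\ge2$, let $\cK^r_M$ be the set of clockwise curves with
\[
\|z\|_{E^{r+1}_1}\le M,\qquad \cF(z)\le M,\qquad
\frac1M\le2\nu\le\frac\pi{2+\la}-\frac1M .
\]
Implicit constants may depend on $M$ and on the indices of the spaces. A quantity depending
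on $z$, possibly an operator, is \emph{controlled} if it is bounded and Lipschitz on each
$\cK^r_M$ with respect to the $E^{r+1}_1$-norm. On $\cK^r_M$,
\be\label{chord}
|z|\approx|z_x|\approx m,\qquad |z(x)-z(y)|\approx\min\{1,|x-y|\}\,\big(m(x)+m(y)\big).
\ee
As $z_{xx}=O(m)$, in a disk of radius $\approx m(x)$ around $z(x)$ the curve is a graph with
curvature $O(1/m(x))$. For real $a$, the power $\zeta^a$ has a branch on
$\overline\Om\setminus\{0\}$, and $(z/m)^a$ is controlled in $H^{r+1}_\ul$ if we take nearby
branches for nearby curves. The choice of branch will not matter.

\subsection{The Cauchy integral and the Dirichlet problem}

We call a function $f$ on $\R$ \emph{holomorphic} if $f=\Phi\circ z$, where $\Phi$ is continuous
on $\overline\Om\setminus\{0\}$, holomorphic in $\Om$, and $O(|\zeta|^{-N})$ for some $N$. We
use the same letter for $f$ and $\Phi$. The Phragm\'en--Lindel\"of principle gives
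\be\label{PL}
\sup_\Om|\zeta^{-a}f|=\sup_\Ga|\zeta^{-a}f|,\qquad a\in\R
\ee
(multiply by $\exp(-\ep\zeta^{-\ep'})$, with $\ep'|\arg\zeta|\le1$ on $\Om$, and let $\ep\to0$).
Let $D:=z_x^{-1}\pa_x$ and
\[
\cC f(x):=\frac1{\pi i}\PV\!\int\frac{z_x(y)f(y)}{z(x)-z(y)}\,dy,\qquad
\cC_\ga:=z^{\ga+\half}\,\cC\,z^{-\ga-\half}.
\]
We compare $\cC_\ga$ with the truncated Hilbert transform
\[
Hf(x):=\frac1\pi\PV\!\int\frac{\chi_0(x-y)}{x-y}f(y)\,dy,
\]
where $\chi_0\in C_c^\infty(-1,1)$ is real, even and equal to $1$ near $0$. Its symbol differs
from $-i\operatorname{sgn}\xi$ by a rapidly decreasing function. It is bounded on $K^r_\ga$
by~\eqref{loc}, and on $E^r$ because $H1=0$ and $H\chi\in C^\infty_c$. By Lemma~\ref{L.comm},
\be\label{comm}
\|[H,h]f\|_{K^\varrho_{\ga+a}}\lesssim\|m^{-a}h\|_{H^\varrho_\ul}\|f\|_{K^1_\ga},\qquad\varrho\ge1.
\ee

\begin{lemma}\label{L.cauchy}
Let $z\in\cK^r_M$ and $\ga\in\R$.
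\begin{enumerate}
\item[(i)] The operator $\cC_\ga+iH:K^1_\ga\to K^{r+\half}_\ga$ is controlled.
\item[(ii)] For $f\in K^1_\ga$, the function $\half(1+\cC_\ga)f$ is holomorphic, and $f$ is
holomorphic if and only if $\cC_\ga f=f$.
\item[(iii)] $\cC_\ga$ commutes with $zD$ on $K^2_\ga$ and is controlled on $K^{r+1}_\ga$. If
$f\in K^2_\ga$ is holomorphic, so is $Df$, which is its complex derivative.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take $\ga=-\half$. Indeed, with $a=\ga+\half$ we have
$\cC_\ga+iH=z^a(\cC+iH)z^{-a}+i[H,z^a]z^{-a}$ and $zDz^a=z^a(zD+a)$, and~\eqref{comm} applies.

(i) With $f_j:=\eta_jf$, we claim that
\be\label{block}
\|(\cC+iH)f_j\|_{H^{r+1/2}(I_l)}\lesssim\frac{m(j)}{m(l)+m(j)}\,\|f_j\|_{H^1}.
\ee
If $|l-j|>3$, then $Hf_j=0$ on $I_l$. By~\eqref{chord} and (E1), for each $y\in I_j$ the kernel
$z_x(y)/(z(\cdot)-z(y))$ has norm $\lesssim m(j)/(m(l)+m(j))$ in $H^{r+1}(I_l)$, which
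gives~\eqref{block}. If $|l-j|\le3$, consider on $I_l\times I_j$ the function
\[
Q(x,y):=\frac{z(x)-z(y)}{m(j)(x-y)}.
\]
It satisfies $|Q|\approx1$, and it is bounded in $H^{r+1/2}(I_l\times I_j)$ by
Lemma~\ref{L.quot}, applied to a cutoff of $z/m(j)$. Since $H^{r-1/2}$ is an algebra in two
dimensions, $\nabla\log Q=\nabla Q/Q$ is bounded in it. Thus $\log Q$ is bounded in $H^{r+1/2}$
modulo constants. An integration by parts gives
\[
\pi i\,(\cC+iH)f_j(x)=\int\log Q(x,y)\,f_j'(y)\,dy+\int\frac{1-\chi_0(x-y)}{x-y}f_j(y)\,dy .
\]
Constants do not contribute to the first integral and the second kernel is smooth,
so~\eqref{block} follows from the Cauchy--Schwarz inequality. Inserting the weights
of~\eqref{loc}, we are left with the matrix
$\sqrt{m(l)m(j)}/(m(l)+m(j))\lesssim e^{-||l|-|j||/2}$, which is bounded on $\ell^2(\Z)$. The
far kernel and $\nabla\log Q$ are built from $z$ by linear operations, products and
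reciprocals, so the same argument gives the Lipschitz bound.

(ii) On a piece of $\Ga$ at distance $\approx m$ from the corner, $f$ and its rescaled
$C^{1/2}$-norm are $O(m^{-1/2})$. By the Plemelj--Privalov theorem~\cite{Mu} applied at this
scale,
\[
\Phi_f(\zeta):=\frac1{2\pi i}\int\frac{z_x(y)f(y)}{\zeta-z(y)}\,dy
\]
is $O(|\zeta|^{-1/2})$ and has continuous boundary values $\half(\cC\pm1)f$ on
$\Ga\setminus\{0\}$ from inside and outside, respectively. Conversely, a holomorphic $f$ is
$O(|\zeta|^{-1/2})$ by~\eqref{PL}, so $\Phi_f=f$ by Cauchy's formula.

(iii) An integration by parts gives $\zeta\Phi_f'=\Phi_{zDf}$, the boundary terms being limits of
$O(m^{1/2})$ quantities. Taking traces, we get the commutation and the last assertion. By (i),
$\cC$ is controlled on $K^r_{-1/2}$, and the identity
$\pa_x\cC f=(z_x/z)\,\cC\big((z/z_x)f_x\big)$ gives one more derivative.
\end{proof}

We shall use this lemma in the following form: if $f\in K^1_\ga$ is holomorphic and
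$h\in H^\varrho_\ul$ with $1\le\varrho\le r+\half$, then
\be\label{gain}
(1+iH)(hf)=h\,(\cC_\ga+iH)f+i[H,h]f\in K^\varrho_\ga .
\ee
Thus the imaginary part of $hf$ is as regular as its real part, up to order $\varrho$. The next
result is proved in Section~\ref{S.dirichlet}.

\begin{proposition}\label{P.dir}
Let $z\in\cK^r_M$ and $\varrho\in\{r,r+1\}$. Let $X$ be either $K^\varrho_\ga$, with
$0<\ga\le2+\la$, or $E^\varrho_2$. Each real $\psi\in X$ is the real part of a unique holomorphic
function $\cW\psi\in X$, and $\|\cW\psi\|_X\lesssim\|\psi\|_X$. If $\varrho=r+1$, the operator
$\cW$ is controlled. If $X=E^\varrho_2$, then $\cW\psi-\half bz^2\in K^\varrho_{2+\la}$, where
$b\in\mathbb C$ is determined by
\be\label{b}
\Re\big(be^{2i\nu_\pm}\big)=\lim_{x\to\mp\infty}2\psi/|z|^2 .
\ee
\end{proposition}

\section{The reduced system and its energy estimate}\label{S.reduced}

A curve $z\in\cK^r_M$ and a real potential $\psi\in E^{r+1}_2$ determine the holomorphic
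functions
\be\label{Vq}
w:=\cW\psi,\qquad V^*:=Dw\in E^r_1,\qquad q:=D^2w\in b_1+K^{r-1}_\la ,
\ee
where $b_1$ is the constant in~\eqref{b}. By (E3), every $(z,V)\in\cO^k_\beta$ arises in this way
from a unique $\psi\in E^{s+1}_2$: take for $w$ the primitive of $v^*$ that vanishes at the corner.

Suppose that $V\in E^{r+1}_1$. Since $|\nabla v|^2=2|q|^2=\Delta\half|v|^2$, the pressure is
$P=\Re\cW(\half|V|^2)-\half|v|^2$. Its gradient is normal to $\Ga$, so
\begin{gather}
(i\si e^{i\theta})^*=-(\nabla P)^*=qV-D\cW(\tfrac12|V|^2),\label{acc}\\
c:=\frac\si{|z_x|}=\frac1{|z_x|^2}\,\Im\big(\pa_x\cW(\tfrac12|V|^2)-VV^*_x\big)\in E^r.\label{c}
\end{gather}

\subsection{The pressure and the time derivatives}

\begin{lemma}\label{L.RT}
Let $z\in\cK^s_M$ and $\|V\|_{E^{s+1}_1}\le M$, with $V^*$ as in~\eqref{Vq}. Then
$|\nabla P(\zeta)|\lesssim|\zeta|$ in $\Om$, and $\si/|z|\to|b_1|^2\tan2\nu$ at the corner. If
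$|b_1|\ge1/M$, then $c\approx1$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{acc} and~\eqref{PL}. Solving~\eqref{b} for
$\psi=\half|V|^2$, we find
\be\label{d}
D\cW(\tfrac12|V|^2)=dz+o(m),\qquad d:=-\frac{|b_1|^2e^{-i(\nu_++\nu_-)}}{\cos2\nu}.
\ee
Here $de^{2i\nu_\pm}=|b_1|^2(1\pm i\tan2\nu)$. As $x\to\mp\infty$ we have
$z=\pm|z|e^{i\nu_\pm}+o(m)$ and $qV=|b_1|^2z^*+o(m)$, so~\eqref{acc} gives the stated limit.

It remains to bound $c$ from below. This is Hopf's lemma, made quantitative. Note that $P\ge0$,
since it is superharmonic. For a small $\ep\approx1$, the disk $B_y$ of radius $\ep m(y)$ that
touches $\Ga$ at $z(y)$ from inside lies in $\Om$. As $\|q-b_1\|_{L^2(\R)}\lesssim1$, every $x$ is
within distance $O(1)$ of some $y$ with $|q(y)|\ge|b_1|/2$. By~\eqref{PL} applied to $zDq$, we have
$|q'(\zeta)|\lesssim1/|\zeta|$, so $|q|\ge|b_1|/4$ on $B_y$ if $\ep$ is small enough. Comparison
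with a quadratic function gives $P\gtrsim m(y)^2$ on the concentric disk $\half B_y$.

If $|y'-y|$ is below a fixed small constant, then $\frac14B_{y'}\subset\half B_y$. Comparing $P$
with a logarithm on $B_{y'}\setminus\frac14B_{y'}$, we see that $P\ge A$ on $\half B_y$ implies
$P\ge A/2$ on $\half B_{y'}$ and $\si(y')\gtrsim A/m(y')$. After $O(1)$ such steps we reach $x$,
and so $\si(x)\gtrsim m(x)$.
\end{proof}

Define real functions $\varphi,\omega$ by
\be\label{phiom}
\varphi-i\omega:=e^{2i\theta}q .
\ee
When $\theta=\arg z_x$, we have $\varphi+i\omega=V_x/z_x$, so these are the rates of stretching
and rotation of the interface.

\begin{lemma}\label{L.time}
Let $t\mapsto(z,\psi)\in\cK^2_M\times E^3_2$ be Lipschitz, with $z_t=V\in E^3_1$ and
$\theta=\arg z_x$. Put $h:=\psi_t-\half|V|^2$. Then, for almost every $t$,
\begin{gather}
\theta_t=\omega,\qquad V_t=i\si e^{i\theta}+(D\cW h)^*,\label{Vt}\\
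\varphi_t=-c\,\theta_x+\omega^2-\varphi^2+\Re\big(e^{2i\theta}D^2\cW h\big).\label{phit}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is the imaginary part of $(\log z_x)_t=V_x/z_x$. By Proposition~\ref{P.dir},
$w$ is Lipschitz with values in the Hilbert space $E^3_2$, hence differentiable almost everywhere.
Differentiating the identities $\int wz^nz_x\,dx=0$, $n\ge0$, and integrating by parts, we get
\[
\int(w_t-z_tDw)\,z^nz_x\,dx=0 .
\]
Thus the Cauchy integral of $w_t-z_tDw=w_t-|V|^2$ vanishes near infinity, and therefore outside
$\overline\Om$. By the jump formula this function is holomorphic, so it equals
$\cW h-\cW(\half|V|^2)$. Now
\[
V_t^*=Dw_t-\frac{V_x}{z_x}V^*=D(w_t-|V|^2)+qV,
\]
and~\eqref{acc} gives~\eqref{Vt}. Finally, insert~\eqref{Vt} in
$(\varphi+i\omega)_t=V_{tx}/z_x-(\varphi+i\omega)^2$ and take real parts.
\end{proof}

\subsection{The change of unknowns}

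Fix a datum $(z^0,V^0)\in\cO^k_\beta$ and a number $M$ such that
\be\label{size}
z^0\in\cK^s_M,\qquad\|\theta^0\|_{s+\half}\le M,\qquad\|V^0\|_{E^{s+1}_1}\le M,\qquad|b^0_1|\ge1/M.
\ee
In this subsection $r$ stands for either $s-\half$ or $s$, so $r\ge2$, and \emph{$\theta$ is
regarded as a real unknown independent of $z$}.

Not every function is a stretching rate, so we modify $\varphi$ by a term of lower order. For
$\mu\ge4$, let $G:=(\pa_x^2-\mu)^{-1}$, which is convolution with
$-e^{-\sqrt\mu|x|}/(2\sqrt\mu)$. By (E2), on each $E^\varrho$ we have
\be\label{G}
\mu\|G\|+\sqrt\mu\,\|\pa_xG\|+\|\pa_x^2G\|\lesssim1
\ee
uniformly in $\mu$, and $G:E^\varrho\to E^{\varrho+2}$ is an isomorphism. Set
$a:=|z^0_\al|^{-2}\in E^s$, let $\rho:=-\mu Ga\in E^{s+2}$ be its smoothed version, and define
\[
L_{z,\theta}\,p:=\Re\big(e^{2i\theta}D^2\cW(m^2p)\big)-\mu\rho p .
\]

\begin{lemma}\label{L.inv}
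There are $\mu$ and $\delta>0$, depending only on $M$, such that if
$\|z-z^0\|_{E^{s+1}_1}+\|\theta-\theta^0\|_s\le\delta$, then $z\in\cK^s_{2M}$ and
$L_{z,\theta}:E^{r+1}\to E^{r-1}$ is an isomorphism of the real spaces. Its inverse is bounded and
Lipschitz as a function of $(z,\theta)\in E^{r+1}_1\times E^{r-1}$.
\end{lemma}

\begin{proof}
At $(z^0,\theta^0)$ we have $\Re(e^{2i\theta}D^2w)=|z_x|^{-2}\big(\psi_{xx}-\Re(w_xz_{xx}/z_x)\big)$.
Hence
\[
L_{z^0,\theta^0}=a\,\pa_x^2+S-\mu\rho,
\]
where $S:E^r\to E^{r-1}$ is bounded by Proposition~\ref{P.dir} and independent of $\mu$. Therefore
\[
L_{z^0,\theta^0}\,G=\rho+(a-\rho)\,\pa_x^2G+SG .
\]
By~\eqref{G}, $\|a-\rho\|_{s-1}=\|\pa_xGa_x\|_{s-1}\lesssim\mu^{-1/2}$, and $SG$ has norm
$O(\mu^{-1/2})$ on $E^{r-1}$. Since $\rho$ is an average of translates of $a$, we have
$\rho\ge\inf a$ and $\|1/\rho\|_s\lesssim1$ uniformly in $\mu$. So $L_{z^0,\theta^0}$ is invertible
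for large $\mu$, which we now fix.

The conditions defining $\cK^s_M$ are stable under perturbations that are small in
$\|z_\al\|_{L^\infty}$ and in norm. Moreover, $L_{z,\theta}$ is Lipschitz in $(z,\theta)$ because
$\cW$ is controlled. A Neumann series completes the proof.
\end{proof}

The new unknown is
\[
u:=(z,\theta,\phi)\in Y^r:=E^{r+1}_1\times E^{r+\half}\times E^r,\qquad
\phi:=\varphi-\mu\rho\,\psi/m^2 .
\]
It depends continuously on $(z,V)\in\cO^k_\beta$, and the datum gives a point $u^0$ with
$\|u^0\|_{Y^s}\lesssim1$. Let
\[
N_R:=\big\{u:\ \|u\|_{Y^s}\le R,\quad\|u-u^0\|_{Y^{s-1/2}}+\|z-z^0\|_{E^{s+1}_1}\le\delta\big\}.
\]
To an arbitrary $u\in N_R$ we associate $p:=L_{z,\theta}^{-1}\phi$ and $\psi:=m^2p$, and then
$V,q,c,\varphi,\omega$ through~\eqref{Vq}, the last expression in~\eqref{c}, and~\eqref{phiom}. The
reduced system is
\be\label{red}
u_t=A(c(u))\,u+F(u),
\ee
where
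\[
A(c)u:=(0,\ H\phi,\ -c\,\theta_x),\qquad
F(u):=\Big(V,\ \ \omega-H\phi,\ \ \omega^2-\varphi^2-\frac{\mu\rho|V|^2}{2m^2}\Big).
\]

\begin{lemma}\label{L.F}
The maps $u\mapsto F(u)\in Y^r$ and $u\mapsto c(u)\in E^r$ are bounded and Lipschitz on $N_R$ for
the $Y^r$-norm. After decreasing $\delta$ in terms of $M$, we have $c\approx1$ and
$|b_1|\ge1/(2M)$ on $N_R$, with constants independent of $R$.
\end{lemma}

\begin{proof}
Each of the following memberships holds with bounded and Lipschitz dependence on $u\in Y^r$. By
Lemma~\ref{L.inv}, $p\in E^{r+1}$. Hence $\varphi=\phi+\mu\rho p\in E^r$, and
$q-b_1\in K^1_\la$ is holomorphic. By~\eqref{phiom},
\[
\omega-H\phi=\mu H(\rho p)-\Im(1+iH)\big(b_1e^{2i\theta}\big)-\Im(1+iH)\big(e^{2i\theta}(q-b_1)\big).
\]
All three terms are in $E^{r+\half}$, the last one by~\eqref{gain}, \eqref{comm} and
Lemma~\ref{L.cauchy}(i). It follows that $\omega\in E^r$, and so
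$q=e^{-2i\theta}(\varphi-i\omega)\in E^r$. Since $V^*_x=z_xq$, (E3) gives $V\in E^{r+1}_1$. Then
$c\in E^r$ by Proposition~\ref{P.dir}, and $F\in Y^r$.

For $r=s-\half$ the constants do not depend on $R$, as $N_R$ lies in the $\delta$-ball of
$Y^{s-1/2}$ around $u^0$. The last assertion thus follows from Lemma~\ref{L.RT} applied to the datum.
\end{proof}

\begin{lemma}\label{L.equiv}
Let $u:[0,T]\to N_R$ be Lipschitz for the $Y^{s-1/2}$-norm, with $\theta=\arg z_x$ at $t=0$. Then $u$
solves~\eqref{red} if and only if $\theta=\arg z_x$ for all $t$ and $(z,V)$ solves~\eqref{ww}.
\end{lemma}

\begin{proof}
Both statements include the equation $z_t=V$, which we therefore assume. It implies that, for each
$x$, the function $\vartheta=\arg z_x$ solves the ODE $\vartheta_t=-\Im(e^{2i\vartheta}q)$. The second
equation in~\eqref{red} says that $\theta$ solves the same ODE, so it is equivalent to
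$\theta=\arg z_x$. Assume this too. By~\eqref{phit} and the definition of $\phi$,
\[
\phi_t=-c\,\theta_x+\omega^2-\varphi^2-\frac{\mu\rho|V|^2}{2m^2}+L_{z,\theta}(h/m^2),
\qquad h=\psi_t-\tfrac12|V|^2\in E^{s+\half}_2 .
\]
Since $L_{z,\theta}$ is injective, the third equation in~\eqref{red} holds if and only if $h=0$.
By~\eqref{Vt}, the same is true of the second equation in~\eqref{ww}.
\end{proof}

\subsection{The linear energy estimate}

\begin{lemma}\label{L.lin}
Let $r\ge2$, and let $c\in L^\infty(0,T;E^r)$ satisfy $c\approx1$ and
$c_t\in L^\infty((0,T)\times\R)$. Given $u(0)\in Y^r$ and $f\in L^1(0,T;Y^r)$, the equation
$u_t=A(c)u+f$ has a unique solution in $L^\infty(0,T;Y^r)$. It belongs to $C([0,T];Y^r)$, and
\be\label{energy}
\|u(t)\|_{Y^r}\le C_0e^{C_1t}\Big(\|u(0)\|_{Y^r}+\int_0^t\|f\|_{Y^r}\Big).
\ee
Here $C_0\ge1$ depends on $c$ only through $\inf c$ and $\sup c$, while $C_1$ also depends on the two
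norms above.
\end{lemma}

\begin{proof}
Let $\Lambda:=(1-\pa_x^2)^{1/2}$. The map
\[
u\mapsto\tilde u=(\tilde z,\tilde\theta,\tilde\phi):=
\Big(\big(z,\theta(\pm\infty),\phi(\pm\infty)\big),\ \Lambda^rm^{-\la}\mathring\theta,\
\Lambda^rm^{-\la}\mathring\phi\Big)
\]
is an isomorphism of $Y^r$ onto $\cX:=(E^{r+1}_1\times\R^4)\times H^{1/2}\times L^2$. It transforms
$A(c)$ into $A_0(c)+B(c)$, where
\[
A_0(c)\tilde u:=(0,\ -\pa_x\Lambda^{-1}\tilde\phi,\ -c\,\tilde\theta_x)
\]
and $B(c)$ is affine in $c$ and has norm $\lesssim1+\|c\|_r$ on $\cX$. For the second component of
$B$, this holds because $H\chi\in C_c^\infty$, $H+\pa_x\Lambda^{-1}$ has order $-2$, and
$[H,m^\la]$ obeys~\eqref{comm}. For the third, the terms where the derivative falls on $m^\la$ or
$\chi$ are bounded by (E1). The remaining one is covered by the commutator
estimate~\cite{Ka,KP}
\[
\|[\Lambda^r,c]h\|_{L^2}\lesssim\|c_x\|_{H^{r-1}}\|h\|_{H^{r-1}},\qquad r>\tfrac32 .
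\]

The operator $A_0(c)$ is antisymmetric for the energy
\[
\|\tilde z\|^2+\|\Lambda^{1/2}\tilde\theta\|_{L^2}^2+\int\frac{\tilde\phi^2}{c}\,dx,
\]
because $-\int\tilde\theta\tilde\phi_x-\int\tilde\phi\tilde\theta_x=0$. As $c_t$ is bounded, solutions of
\be\label{base}
\tilde u_t=A_0(c)\tilde u+\tilde f
\ee
that are smooth in $x$ satisfy~\eqref{energy} in the norm of $\cX$. Let $J_\ep$ be an even mollifier
acting on the last two components. If $\tilde u\in L^\infty(0,T;\cX)$ solves~\eqref{base} with
$\tilde f\in L^1(0,T;\cX)$, then
\be\label{moll}
(J_\ep\tilde u)_t=A_0(c)J_\ep\tilde u+\tilde f_\ep,\qquad
\tilde f_\ep\to\tilde f\ \text{ in }L^1(0,T;\cX).
\ee
This is Friedrichs' lemma: for Lipschitz $c$, the operators $[J_\ep,c]\pa_x$ are uniformly bounded on
$L^2$ and tend to zero strongly. Applying the estimate to $J_\ep\tilde u$ and to
$(J_\ep-J_{\ep'})\tilde u$, we see that $\tilde u$ is continuous and satisfies the same estimate. The
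term $B(c)\tilde u$ is absorbed by Gronwall's inequality, which proves~\eqref{energy} and uniqueness.

For existence, replace $A_0(c)$ by $A_0(c)J_\ep$, which is bounded and still antisymmetric. The
solutions of the resulting linear ODEs are bounded uniformly in $\ep$, and any weak-$*$ limit solves
the equation.
\end{proof}

\section{The local existence theorem}\label{S.lwp}

\subsection{Statement of the result}

\begin{theorem}\label{T.lwp}
Let $k\ge2$ and $\beta\in(-\half,\half]$. For each $(z^0,V^0)\in\cO^k_\beta$ there is $T>0$ such
that~\eqref{ww} has a unique solution
\[
(z,V)\in C([0,T];\cO^k_\beta)\cap C^1([0,T];\cB^{k-1}_\beta)
\]
with this datum. It depends continuously on the datum in $C([0,T];\cO^k_\beta)$. The time $T$ depends
only on an upper bound for the initial value of
\be\label{crit}
\|(z,V)\|_{\cB^k_\beta}+\cF(z)+\frac1{|b_1|}+\frac1\nu+\Big(\frac\pi{2+\la}-2\nu\Big)^{-1}.
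\ee
Moreover, $\si\approx|z-z_*|$, the gradient of the pressure vanishes at the corner, and
$(z_*,b_0,b_1,\nu_\pm)$ solves~\eqref{fall} and~\eqref{ode}.
\end{theorem}

In particular, if the maximal existence time is finite, then~\eqref{crit} tends to infinity at that
time. By~\eqref{XY} below, $\dot\nu\ne0$ on the open dense set where
$\Re(b_1e^{i(\nu_++\nu_-)})\ne0$. Hence this result contains Theorem~\ref{T.1}.

\subsection{Proof of Theorem~\ref{T.lwp}}

A bound for~\eqref{crit} gives a number $M$ as in~\eqref{size}, and all the constants below depend
only on $M$. We solve~\eqref{red} for every datum $u^1$ with
$\|u^1-u^0\|_{Y^s}\le\min\{1,\delta/4\}$.

\smallskip\noindent\emph{Existence and uniqueness for~\eqref{red}.}
By Lemma~\ref{L.F}, the constant $C_0$ of Lemma~\ref{L.lin} can be fixed independently of $R$. Take
$R:=2C_0(\|u^0\|_{Y^s}+2)$. Let $C_2$ be an upper bound for $\|F(u)\|_{Y^s}$ and
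$\|A(c(u))\hat u+F(u)\|_{Y^{s-1/2}}$ when $u\in N_R$ and $\|\hat u\|_{Y^s}\le R$. Consider the set of
curves $u:[0,T]\to N_R$ with $u(0)=u^1$ that are $C_2$-Lipschitz in $Y^{s-1/2}$. It is complete for the
norm of $C([0,T];Y^{s-1/2})$, because $N_R$ is weakly compact in $Y^s$.

Along such a curve, $c(u)$ is bounded in $E^s$ and Lipschitz in $E^{s-1/2}\subset L^\infty$. So
Lemma~\ref{L.lin} applies with $r=s$ and $r=s-\half$, and we can define $\hat u$ by
\[
\hat u_t=A(c(u))\hat u+F(u),\qquad\hat u(0)=u^1 .
\]
Suppose that $e^{C_1T}\le2$ and $C_2T\le\min\{1,\delta/4\}$. Then $\|\hat u\|_{Y^s}\le R$
by~\eqref{energy}, so $\hat u$ is $C_2$-Lipschitz in $Y^{s-1/2}$. Its first component is
$C_2$-Lipschitz in $E^{s+1}_1$, since $\hat z_t=V(u)$. Hence $\hat u$ belongs to the same set of curves.

For two curves $u,u'$, the difference $\hat u-\hat u'$ solves the linear equation with coefficient
$c(u)$ and source
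\[
F(u)-F(u')-\big(0,\,0,\,(c(u)-c(u'))\,\hat\theta'_x\big).
\]
Since $\|\hat\theta'_x\|_{s-\half}\lesssim R$, the source is $O(\|u-u'\|_{Y^{s-1/2}})$ in $Y^{s-1/2}$.
By~\eqref{energy}, the map $u\mapsto\hat u$ is a contraction for small $T$. Its fixed point
solves~\eqref{red}, and it lies in $C([0,T];Y^s)$ by Lemma~\ref{L.lin}. The same difference estimate
shows that solutions with values in $N_R$ are unique and depend on $u^1$ in a Lipschitz way for the
$Y^{s-1/2}$-norm.

\smallskip\noindent\emph{Continuous dependence in $Y^s$.}
Let $u^n,u$ be solutions with $u^n(0)\to u(0)$ in $Y^s$, and put $c^n:=c(u^n)$, $c:=c(u)$. By the
previous step, $c^n\to c$ uniformly in $(x,t)$. In the variables of Lemma~\ref{L.lin} with $r=s$, the
system reads $\tilde u_t=A_0(c)\tilde u+\tilde f(\tilde u)$, where $\tilde f$ collects $F$ and
$B(c)\tilde u$ and is Lipschitz in $\cX$ by Lemma~\ref{L.F}. By~\eqref{moll},
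\[
\big(\pa_t-A_0(c^n)\big)(\tilde u^n-J_\ep\tilde u)
=\big(A_0(c^n)-A_0(c)\big)J_\ep\tilde u+\tilde f(\tilde u^n)-\tilde f_\ep ,
\]
with $\tilde f_\ep\to\tilde f(\tilde u)$ in $L^1(0,T;\cX)$. Also, $J_\ep\tilde u\to\tilde u$ in
$C([0,T];\cX)$. The estimate for~\eqref{base} and Gronwall's inequality give
\[
\sup_{t\le T}\|\tilde u^n-\tilde u\|_\cX\lesssim\|\tilde u^n(0)-\tilde u(0)\|_\cX
+C_\ep\|c^n-c\|_{L^\infty}+o(1),
\]
where $o(1)$ is independent of $n$ and vanishes as $\ep\to0$. Let $n\to\infty$ and then $\ep\to0$.

\smallskip\noindent\emph{Return to the water wave system.}
If $u^1$ comes from a point of $\cO^k_\beta$, then $(z,V)$ solves~\eqref{ww} by Lemma~\ref{L.equiv}. By
Lemmas~\ref{L.inv} and~\ref{L.F}, $(z,V)$ lies in $\cO^k_\beta$, depends continuously on $u\in Y^s$, and
has $\si\approx|z|$. The bound on $\nabla P$ is in Lemma~\ref{L.RT}. The derivatives
\[
\theta_t=\omega\in E^s,\qquad(\log|z_\al|)_t=\varphi\in E^s,\qquad V_t=ic\,z_x\in E^s_1
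\]
are continuous in time, so the solution is $C^1$ in $\cB^{k-1}_\beta$.

Conversely, let $(z,V)$ be any solution in the class of the theorem with datum $(z^0,V^0)$. The
associated $u$ is continuous in $Y^s$, so it stays in $N_R$ for a short time. It is Lipschitz in
$Y^{s-1/2}$ by Lemma~\ref{L.time}, which applies because $\psi_x=\Re(V^*z_x)$ is $C^1$ in $E^s_2$. Hence it
solves~\eqref{red} by Lemma~\ref{L.equiv}. This gives local uniqueness, and uniqueness on $[0,T]$ follows
by restarting.

Finally, letting $x\to\mp\infty$ in $\theta_t=\omega=\Re(ie^{2i\theta}q)$, we obtain the equations for
$\nu_\pm$. Differentiating $V^*=b_1z+U^*$ gives $V_t^*=\dot b_1z+b_1V+o(m)$, while~\eqref{acc}
and~\eqref{d} give $V^*_t=b_1V-dz+o(m)$. Thus $\dot b_1=-d$, which is the remaining equation
in~\eqref{ode}.\qed

\section{Finite-time singularity formation}\label{S.blowup}

\begin{theorem}\label{T.blowup}
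Let $k\ge2$ and $\beta=\half$. Consider the data in $\cO^k_\beta$ with
\be\label{bdata}
\frac\pi4<2\nu<\frac\pi2,\qquad X_0:=\Re\big(b_1e^{i(\nu_++\nu_-)}\big)>0 .
\ee
They form a nonempty open set. For each of them the maximal existence time satisfies
$T_{\max}\le1/X_0$, and
\[
\lim_{t\to T_{\max}^-}\Big[\|(z,V)\|_{\cB^k_\beta}+\cF(z)\Big]=\infty .
\]
\end{theorem}

\begin{proof}
The conditions are open. They hold for a curve that is smooth in $\al\in[-\pi,\pi]$ and has a corner of
angle $\pi/3$, with $U=0$ and $b_1=e^{-i(\nu_++\nu_-)}$.

By Appendix~\ref{A.B}, the solution of~\eqref{ode} exists up to a time $T_0\le1/X_0$, the functions
$\nu$ and $|b_1|$ increase, $2\nu<\frac\pi2$ on $[0,T_0)$, and $|b_1|\to\infty$ as $t\to T_0$. Hence
$T_{\max}\le T_0$, and if $T_{\max}=T_0$ the norm tends to infinity. Suppose that $T_{\max}<T_0$. As
$\la=0$, the last three terms of~\eqref{crit} are bounded on $[0,T_{\max})$. By Theorem~\ref{T.lwp}, the
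sum of the first two must then tend to infinity.
\end{proof}

\section{The Dirichlet problem in a domain with a corner}\label{S.dirichlet}

Here we prove Proposition~\ref{P.dir}. Define $\kappa>2+\la$ by
$\pi/\kappa:=\pi/(2+\la)-1/(2M)$, so that $2\nu\le\pi/\kappa-1/(2M)$.

\begin{lemma}\label{L.decay}
Let $z\in\cK^r_M$. If $h$ is harmonic in $\Om$, continuous on $\overline\Om$ and zero on
$\Ga\cap\{|\zeta|<\tau\}$, then $|h(\zeta)|\lesssim\min\{1,(|\zeta|/\tau)^\kappa\}\sup_\Ga|h|$.
\end{lemma}

\begin{proof}
We may assume that $h\not\equiv0$ and $|\zeta|<\tau/4$. Let $\ell(t)$ be the angular measure of
$\Om\cap\{|\zeta|=t\}$. The classical estimate for harmonic measure
(\cite[Theorem~III.67]{Ts}, \cite[Section~IV.6]{GM}) states that, with an absolute constant,
\[
|h(\zeta)|\le C\exp\Big(-\pi\int_{2|\zeta|}^{\tau/2}\frac{dt}{t\,\ell(t)}\Big)\sup_\Ga|h| .
\]
So it suffices to show that $\ell(t)\le\pi/\kappa$ outside a set of $dt/t$-measure $O(1)$.

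Fix a small $\ep>0$. As $z/m$ and $z_x/m$ are bounded in $E^1$, both are within $\ep$ of their limits on
$I_j$, except for $O(\ep^{-2})$ values of $j$. The circle of radius $t$ only meets those arcs $z(I_j)$
with $m(j)\approx t$. Hence, outside a set of radii of $dt/t$-measure $O(\ep^{-2})$, every crossing is
nearly radial and of one of two types: outward, at polar angle $\nu_++O(\ep)$, or inward, at polar angle
$\nu_+-2\nu+O(\ep)$. The fluid lies to the right of $\Ga$. So, going counterclockwise around the circle,
one enters $\Om$ only at crossings of the second type and leaves it only at crossings of the first. Thus
$\ell(t)\le2\nu+O(\ep)\le\pi/\kappa$ for $\ep$ small in terms of $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.dir}]
By~\eqref{PL}, a holomorphic function in $X$ is continuous on $\overline\Om$ and vanishes at the corner.
It is therefore determined by its real part. For existence, we first take $X=K^\varrho_\ga$.

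\smallskip\noindent\emph{An estimate with loss.}
Let $a_j:=m(j)^{-\ga}\|\eta_j\psi\|_{H^2}$, and let $h_j$ be the harmonic extension of $\eta_j\psi$. We use
the interior gradient estimate and its boundary version~\cite[Corollary~8.36]{GT}: near a $C^2$ piece of
boundary of unit size, the $C^{1,1/2}$-norm of a harmonic function is bounded by its supremum on a larger
neighborhood plus the $C^{1,1/2}$-norm of its boundary values there. Applying them at scale $|\zeta|$, and
using Lemma~\ref{L.decay} and $H^2\subset C^{1,1/2}$, we get
\[
|\zeta|\,|\nabla h_j(\zeta)|\lesssim a_j\,m(j)^\ga\min\{1,(|\zeta|/m(j))^\kappa\}.
\]
Thus $h_j$ is the real part of a holomorphic function $w_j$ with bounded derivative, which we normalize
by $w_j(0)=0$. On the boundary,
\[
m^{-\ga}|\pa_xw_j(x)|\lesssim a_j\,e^{-\ep||x|-|j||},\qquad\ep:=\min\{\ga,\kappa-\ga\}>0 .
\]
By Young's inequality and (E3), $w:=\sum_jw_j$ converges in $K^1_\ga$, hence uniformly on $\overline\Om$.
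So $w$ is holomorphic, $\Re w=\psi$, and $\|w\|_{K^1_\ga}\lesssim\|\psi\|_{K^2_\ga}$.

\smallskip\noindent\emph{Regularity.}
We have $\Im w=\Im(1+iH)w-H\psi$, so~\eqref{gain} with $h=1$ gives
$\|w\|_{K^r_\ga}\lesssim\|\psi\|_{K^r_\ga}$. In particular, $zDw\in K^1_\ga$ is holomorphic. Applying
\eqref{gain} to $w_x=(z_x/z)\,zDw$, whose real part is $\psi_x$, we obtain
$\|w\|_{K^{r+1}_\ga}\lesssim\|\psi\|_{K^{r+1}_\ga}$.

\smallskip\noindent\emph{Dependence on the curve.}
Let $z,z'\in\cK^r_M$, $w':=\cW_{z'}\psi$ and $f:=\half\big(\cC_\ga(z)-\cC_\ga(z')\big)w'$. By
Lemma~\ref{L.cauchy}(ii), $w'+f=\half(1+\cC_\ga(z))w'$ is holomorphic for the curve $z$, so it equals
$\cW_z(\psi+\Re f)$. Therefore
\[
\cW_z\psi-\cW_{z'}\psi=f-\cW_z\Re f,
\]
and the Lipschitz bound in $K^{r+1}_\ga$ follows from Lemma~\ref{L.cauchy}(iii).

\smallskip\noindent\emph{The space $E^\varrho_2$.}
The real linear system~\eqref{b} has determinant $\pm\sin4\nu$, which is bounded away from zero. So $b$ is a
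controlled linear function of $\psi$, and $\psi-\Re(\half bz^2)\in K^\varrho_{2+\la}$. It only remains to set
$\cW\psi:=\half bz^2+\cW\big(\psi-\Re(\half bz^2)\big)$.
\end{proof}

\begin{appendices}

\section{Some auxiliary estimates}\label{A.A}

We start with (E1)--(E3). For $H^r_\ul$ and $K^r_\ga$, property (E1) follows from~\eqref{loc} and the usual
product and composition estimates on an interval. For $E^r$, near $x=\infty$ we write
$\Phi(f)-\Phi(f(\infty))=(f-f(\infty))\,\Phi_1(f,f(\infty))$ with $\Phi_1$ smooth, and similarly near
$-\infty$.

Since $\la<1$, the function $m_x/m=-\tanh(x/2)$ belongs to every $E^r$. This gives the first part of (E2).
Translation by $\tau$ has norm $O(e^{\la|\tau|})$ on $K^r_\la$, and $\chi(\cdot-\tau)-\chi$ has norm
$O((1+|\tau|)^{1/2}e^{\la|\tau|})$ in that space. This gives the second part.

For (E3), let $\ga>0$ and $x\ge0$. Then
\[
m^{-\ga}|f|(x)\lesssim\int_x^\infty e^{-\ga(y-x)}\,m^{-\ga}|f_x|(y)\,dy,
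\]
and similarly for $x\le0$, so the statement for $K^1_\ga$ follows from Young's inequality. The statement for
$E^{r+1}_j$ reduces to the case $\ga=j+\la$ after subtracting from $f$ the combination of $m^j\chi$ and
$m^j(1-\chi)$ that removes the limits of $f_x/m^j$.

\begin{lemma}\label{L.comm}
The estimate~\eqref{comm} holds.
\end{lemma}

\begin{proof}
The kernel of $H$ has compact support, so by~\eqref{loc} it suffices to prove that
$\|[H,h]f\|_{H^\varrho}\lesssim\|h\|_{H^\varrho}\|f\|_{H^1}$. The symbol $\widehat H$ satisfies
\[
\langle\xi\rangle^\varrho\,|\widehat H(\xi)-\widehat H(\xi')|\lesssim\langle\xi-\xi'\rangle^\varrho .
\]
This is clear if $|\xi-\xi'|\ge|\xi|/2$. Otherwise $\xi$ and $\xi'$ have the same sign and comparable size,
and the difference decreases rapidly. Now use Young's inequality and $\|\hat f\|_{L^1}\lesssim\|f\|_{H^1}$.
\end{proof}

\begin{lemma}\label{L.quot}
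If $f\in H^{r+1}(\R)$, then $Q(x,y):=(f(x)-f(y))/(x-y)$ satisfies
$\|Q\|_{H^{r+1/2}(\R^2)}\lesssim\|f\|_{H^{r+1}}$.
\end{lemma}

\begin{proof}
Write $Q=\int_0^1f'(\tau x+(1-\tau)y)\,d\tau$ and insert the Fourier representation of $f'$. The change of
variables $(\xi_1,\xi_2)=(\tau\xi,(1-\tau)\xi)$ has Jacobian $|\xi|$, and shows that
$|\widehat Q(\xi_1,\xi_2)|=2\pi|\hat f(\xi_1+\xi_2)|\,\mathbf 1_{\xi_1\xi_2>0}$. Hence
$\|Q\|^2_{H^{r+1/2}}\approx\int\langle\xi\rangle^{2r+1}|\xi|\,|\hat f(\xi)|^2\,d\xi$.
\end{proof}

\section{Blowup for the ODE system}\label{A.B}

This is Wahl\'en's argument from~\cite{CEG}, written in Cartesian variables. Put
$X+iY:=b_1e^{i(\nu_++\nu_-)}$, so that $b_1e^{2i\nu_\pm}=-(X+iY)e^{\pm2i\nu}$. Then~\eqref{ode} gives
$\dot\nu_++\dot\nu_-=2Y\cos2\nu$ and
\be\label{XY}
\dot\nu=X\sin2\nu,\qquad\dot X=\frac{X^2-Y^2\cos4\nu}{\cos2\nu},\qquad
\frac d{dt}|b_1|^2=\frac{2X|b_1|^2}{\cos2\nu}.
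\ee
In particular, $|b_1|^2/\tan2\nu$ is constant. Assume~\eqref{bdata}, and let $[0,T_0)$ be the maximal interval
on which the solution exists with $0<2\nu<\frac\pi2$. As long as $X>0$ and $2\nu>\frac\pi4$, both $\nu$ and
$|b_1|$ increase and $\dot X\ge X^2$. So these two inequalities persist, and $T_0\le1/X_0$. If $2\nu$ stayed
away from $\frac\pi2$, then $b_1$ would be bounded and the solution could be continued. Hence
$2\nu\to\frac\pi2$ and $|b_1|\to\infty$ as $t\to T_0$.

\end{appendices}

\end{document}
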